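\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\centerline{\Large \bf Dirac--Lie Hamiltonians without Casimir functions}
\vskip 0.75cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A {\it Dirac--Lie system} is a $t$-dependent vector field with values in a finite-dimensional Lie algebra of Hamiltonian vector fields on a Dirac manifold. Cari\~nena, Grabowski, de Lucas, and Sard\'on proved that it always admits a {\it Dirac--Lie Hamiltonian}, i.e., a $t$-dependent Hamiltonian whose values generate a finite-dimensional Lie algebra. Their proof constructs an extension by Casimir functions. We show that no construction is needed: the theorem follows from a one-line formula, with each of the two axioms of a Dirac structure used once. The same formula describes all the Dirac--Lie Hamiltonians of a system and gives an optimal bound for the dimension of the Lie algebra. We also determine a part of the theorem which survives on almost-Dirac manifolds.
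\end{abstract}

\noindent{\bf Keywords:}
Dirac structure; Dirac--Lie Hamiltonian; Lie system; Poisson structure; Vessiot--Guldberg Lie algebra

\vskip 0.2cm

\noindent{\bf MSC classification:} 34A26 (primary); 17B66 and 53D17 (secondary)

\section{Introduction}

Lie and Scheffers \cite{LS} characterized in 1893 the systems of ordinary differential equations whose general solution is a function of finitely many particular solutions and some constants. These {\it Lie systems} correspond to curves in finite-dimensional Lie algebras of vector fields, called {\it Vessiot--Guldberg Lie algebras} (see \cite{CGM07,CL11} for modern accounts).

When a Vessiot--Guldberg Lie algebra $V$ consists of Hamiltonian vector fields, constants of the motion and superposition rules can often be found algebraically. The first step is to replace $V$ by a finite-dimensional Lie algebra of functions. On a connected symplectic manifold this is immediate, since all the Hamiltonian functions of the elements of $V$ form a space of dimension $\dim V+1$. On Poisson and Dirac manifolds that space may be infinite-dimensional, so an argument is required.

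Cari\~nena, de Lucas, and Sard\'on settled the Poisson case \cite[Proposition 5.5]{CLS13}. Together with Grabowski, they then proved that every Dirac--Lie system admits a Dirac--Lie Hamiltonian \cite[Theorem 6.4]{CGLS14}. Their proof is reproduced in \cite{Sa15}, and it is the one referred to in recent work on mixed superposition rules \cite{CCHL25}. It starts from a linear choice $T$ of Hamiltonian functions and introduces the defect
\[
\Upsilon(Y,Z)=\{T(Y),T(Z)\}_L-T([Y,Z]).
\]
One shows that $\Upsilon$ takes values in the Casimir functions, invokes the fact that these are central, adjoins them to the image of $T$, and verifies that the resulting space is closed under the bracket. The most compact version of this argument known to us, written with structure constants for Jacobi manifolds, is due to Herranz, de Lucas, and Sard\'on \cite[Section 5]{HLS15}. It goes through the same steps.

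Our proof omits these steps. We take the Lie algebra generated by Hamiltonian functions $H_1,\ldots,H_r$ of a basis $X_1,\ldots,X_r$ of $V$. It is closed under the bracket by definition, and the isotropy of the Dirac structure writes each of its brackets as a linear combination of the finitely many functions $X_jH_i$. This proves the theorem.

The idea of bounding a derived algebra by bilinearity is classical. It underlies the Lie algebra analogue of Schur's theorem, according to which $\dim\mathfrak{g}/Z(\mathfrak{g})=r$ implies $\dim[\mathfrak{g},\mathfrak{g}]\leq r(r-1)/2$ (see Moneyhun \cite{Mo94}). We do not use that result. Our contribution is the observation that the count can be read directly from the axioms of a Dirac structure, with no center or quotient to identify. From \cite{CGLS14} we take only the definitions and one example.

The paper is organized in the following way. Sections 2 and 3 contain the definitions, and Section 4 contains the proof. The remaining sections are complements. In Section 5 we describe all Dirac--Lie Hamiltonians, recover the Lie algebroid characterization of Dirac--Lie systems, and show that our dimension bound is attained. Section 6 deals with almost-Dirac structures, and Section 7 collects our conclusions.

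\section{Dirac manifolds}

All objects are real, smooth, and globally defined. We write $\Gamma(E)$ for the space of sections of a vector bundle $E$ and $\langle S\rangle$ for the real linear span of a set $S$. The following notion is due to Courant \cite{Co90} and Dorfman \cite{Do87}.

\begin{definition}
An {\it almost-Dirac structure} on a manifold $N$ is a subbundle $L\subset TN\oplus T^*N$ of rank $\dim N$ which is {\it isotropic}, i.e., $\beta(Y)+\alpha(Z)=0$ for all $Y+\alpha,Z+\beta\in\Gamma(L)$. It is a {\it Dirac structure}, and $(N,L)$ is a {\it Dirac manifold}, if it is also {\it involutive}, i.e., $\Gamma(L)$ is closed under the {\it Courant--Dorfman bracket}
\[
[[Y+\alpha,Z+\beta]]_C=[Y,Z]+\mathcal{L}_Y\beta-\iota_Zd\alpha .
\]
\end{definition}

The standard examples are the graph of $Y\mapsto-\iota_Y\omega$, for a closed two-form $\omega$, and the graph of $\alpha\mapsto\Lambda(\alpha,\cdot)$, for a Poisson bivector $\Lambda$ \cite{Co90}.

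If $Y+df\in\Gamma(L)$, we say that $f$ is {\it admissible}, that $Y$ is a {\it Hamiltonian vector field} for $f$, and that $f$ is a {\it Hamiltonian function} for $Y$. In general, neither of them determines the other. For two sections $Y+df$ and $Z+dg$ of $L$, isotropy reads
\begin{equation}\label{iso}
Yg=-Zf,
\end{equation}
and involutivity reads
\begin{equation}\label{inv}
[[Y+df,Z+dg]]_C=[Y,Z]+d(Yg)\in\Gamma(L).
\end{equation}

The bracket of admissible functions is defined by $\{f,g\}_L=Yg$. By (\ref{iso}), it is independent of the choice of $Y$ and skew-symmetric. By (\ref{inv}), the function $\{f,g\}_L$ is admissible, with Hamiltonian vector field $[Y,Z]$. Applying $[Y,Z]$ to a third admissible function gives the Jacobi identity. So the admissible functions form a Lie algebra.

\section{Dirac--Lie systems and related notions}

For a subset $S$ of a Lie algebra, ${\rm Lie}(S)$ denotes the Lie subalgebra generated by $S$. A $t$-dependent vector field $X=\{X_t\}_{t\in\mathbb{R}}$ on $N$ is a {\it Lie system} if
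\begin{equation}\label{dec}
X_t=\sum_{i=1}^rb_i(t)X_i,
\end{equation}
where $X_1,\ldots,X_r$ is a basis of a Lie algebra $V$ of vector fields, called a {\it Vessiot--Guldberg Lie algebra} for $X$. The smallest such algebra is $V^X={\rm Lie}(\{X_t\}_{t\in\mathbb{R}})$. The coefficients $b_i$ are smooth when $X$ is, because the functionals $Y\mapsto\alpha_x(Y_x)$, with $\alpha_x\in T^*N$, span $V^*$. As is customary, numerical subscripts on $X$ refer to the basis and not to values of $t$.

Let us recall the motivating example of \cite{CGLS14}. On the region $v>0$ of $\mathbb{R}^3$, with coordinates $(x,v,a)$, a third-order Kummer--Schwarz equation takes the form $X_t=X_3+b(t)X_1$, where
\[
\begin{gathered}
X_1=2v\frac{\partial}{\partial a},\qquad X_2=v\frac{\partial}{\partial v}+2a\frac{\partial}{\partial a},\\
X_3=v\frac{\partial}{\partial x}+a\frac{\partial}{\partial v}+\left(\frac{3a^2}{2v}-2c_0v^3\right)\frac{\partial}{\partial a},
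\end{gathered}
\]
and $c_0$ is a constant. These vector fields span a copy of $\mathfrak{sl}(2,\mathbb{R})$. They satisfy $\iota_{X_i}\omega=-dH_i$ for the closed two-form $\omega=v^{-3}dv\wedge da$ and
\begin{equation}\label{KS}
H_1=-\frac2v,\qquad H_2=-\frac{a}{v^2},\qquad H_3=-\frac{a^2}{2v^3}-2c_0v.
\end{equation}
Since $X_1H_2=H_1$, $X_1H_3=2H_2$, and $X_2H_3=H_3$, the Hamiltonian $H_3+b(t)H_1$ stays in a three-dimensional Lie algebra of functions. The next two definitions, from \cite{CGLS14}, abstract these properties.

\begin{definition}
A {\it Dirac--Lie system} $(N,L,X)$ consists of a Dirac manifold $(N,L)$ and a Lie system $X$ on $N$ having a Vessiot--Guldberg Lie algebra all of whose elements are Hamiltonian vector fields.
\end{definition}

\begin{definition}
A {\it Dirac--Lie Hamiltonian} for $X$ is a triple $(N,L,h)$, where $h=\{h_t\}_{t\in\mathbb{R}}$ is a family of functions such that $X_t+dh_t\in\Gamma(L)$ for every $t$ and ${\rm Lie}(\{h_t\}_{t\in\mathbb{R}})$ is finite-dimensional.
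\end{definition}

\section{Existence of Dirac--Lie Hamiltonians}

We can now prove \cite[Theorem 6.4]{CGLS14}.

\begin{theorem}\label{MT}
Every Dirac--Lie system $(N,L,X)$ has a Dirac--Lie Hamiltonian.
\end{theorem}

\begin{proof}
Write $X$ as in (\ref{dec}), with $X_i+dH_i\in\Gamma(L)$ for certain functions $H_i$. Then $h_t=\sum_ib_i(t)H_i$ is a Hamiltonian function for $X_t$, and it lies in $\mathfrak{A}={\rm Lie}(\{H_1,\ldots,H_r\})$.

By (\ref{inv}), every element of $\mathfrak{A}$ has a Hamiltonian vector field in the Lie algebra $V=\langle X_1,\ldots,X_r\rangle$. If $\sum_ia_iX_i$ and $\sum_jc_jX_j$ are such vector fields for $f,g\in\mathfrak{A}$, then (\ref{iso}) gives
\begin{equation}\label{key}
\{f,g\}_L=\sum_{i}a_i\,X_ig=-\sum_{i,j}a_ic_j\,X_jH_i .
\end{equation}
Hence $\mathfrak{A}$ is spanned by the finitely many functions $H_i$ and $X_jH_i$.
\end{proof}

Since $X_jH_i=-X_iH_j$, the proof also provides a bound.

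\begin{corollary}\label{bound}
If $X$ has an $r$-dimensional Vessiot--Guldberg Lie algebra of Hamiltonian vector fields, then it has a Dirac--Lie Hamiltonian with $\dim{\rm Lie}(\{h_t\}_{t\in\mathbb{R}})\leq r(r+1)/2$.
\end{corollary}

\begin{note}
For $V=V^X$, the algebra $\mathfrak{A}$ coincides with the one assembled in \cite{CGLS14} from the images of $T$ and $\Upsilon$. There, finite dimension holds by construction and closure under the bracket has to be proved, which is why Casimir functions enter. Here, closure holds by definition and finite dimension is formula (\ref{key}).
\end{note}

\section{On the family of all Dirac--Lie Hamiltonians}

Not every $t$-dependent Hamiltonian of a Dirac--Lie system is a Dirac--Lie Hamiltonian. For instance, take $X=0$ and $h_t(x)=e^{tx}$ on $\mathbb{R}$ with the zero Poisson structure. Formula (\ref{key}) shows that the only obstruction is a linear one.

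\begin{proposition}\label{all}
Let $(N,L,X)$ be a Dirac--Lie system, let $X_1,\ldots,X_r$ be a basis of $V^X$ with Hamiltonian functions $H_1,\ldots,H_r$, and set
\[
\mathfrak{B}^X=\langle X_iH_j\mid 1\leq i<j\leq r\rangle .
\]
Let $\{h_t\}_{t\in\mathbb{R}}$ be any family with $X_t+dh_t\in\Gamma(L)$. Then the derived algebra of $\mathfrak{H}={\rm Lie}(\{h_t\}_{t\in\mathbb{R}})$ is $\mathfrak{B}^X$, and
\[
\mathfrak{H}=\langle h_t\mid t\in\mathbb{R}\rangle+\mathfrak{B}^X .
\]
In particular, $(N,L,h)$ is a Dirac--Lie Hamiltonian for $X$ if and only if the functions $h_t$ span a finite-dimensional linear space.
\end{proposition}

\begin{proof}
Apply the same iterated brackets and linear combinations to the $X_t$ and to the $h_t$. By (\ref{inv}), the outcome is a vector field together with a Hamiltonian function for it. So every element of $\mathfrak{H}$ has a Hamiltonian vector field in $V^X$, and every element of $V^X$ has a Hamiltonian function in $\mathfrak{H}$.

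The first fact allows us to apply (\ref{key}) to all $f,g\in\mathfrak{H}$, whence $\{\mathfrak{H},\mathfrak{H}\}_L\subset\mathfrak{B}^X$. The second provides Hamiltonian functions $f_i\in\mathfrak{H}$ for the $X_i$, and (\ref{key}) gives $\{f_i,f_j\}_L=X_iH_j$. This is the opposite inclusion. Finally, any Lie algebra is the sum of its derived algebra and the span of a generating set.
\end{proof}

For the Kummer--Schwarz system with nonconstant $b(t)$, we have $V^X=\langle X_1,X_2,X_3\rangle$, and $\mathfrak{B}^X$ is spanned by the functions (\ref{KS}). These three functions therefore belong to the Lie algebra of every Dirac--Lie Hamiltonian of the system.

The characterization of Dirac--Lie systems in \cite[Theorem 6.6]{CGLS14} follows as well. Recall that $\Gamma(L)$ is a Lie algebra under the Courant--Dorfman bracket \cite{Co90}, and let $\rho:L\rightarrow TN$ be the projection.

\begin{corollary}
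Let $X$ be a $t$-dependent vector field on a Dirac manifold $(N,L)$. Then $(N,L,X)$ is a Dirac--Lie system if and only if every $X_t$ is Hamiltonian and there is a curve $\gamma_t$ in $\Gamma(L)$ with $\rho(\gamma_t)=X_t$ and $\dim{\rm Lie}(\{\gamma_t\}_{t\in\mathbb{R}})<\infty$.
\end{corollary}

\begin{proof}
Given a Dirac--Lie system, take $V$, $\mathfrak{A}$, and $h_t$ as in the proof of Theorem \ref{MT}. The sections of $L$ of the form $Y+df$, with $Y\in V$ and $f\in\mathfrak{A}$, form a finite-dimensional space. It contains $\gamma_t=X_t+dh_t$, and it is closed under the bracket by (\ref{inv}).

Conversely, $\rho$ preserves brackets, so $V^X=\rho({\rm Lie}(\{\gamma_t\}_{t\in\mathbb{R}}))$ is finite-dimensional. Its generators are Hamiltonian, hence so are all its elements, by (\ref{inv}).
\end{proof}

\subsection{Example}\label{sharp}

Let us show that the bound in Corollary \ref{bound} cannot be lowered by a better choice of $h$. For $r\geq2$, consider $N=\mathbb{R}^{r(r+1)/2}$ with coordinates $x_1,\ldots,x_r$ and $z_{ij}$, where $1\leq i<j\leq r$. Put $z_{ji}=-z_{ij}$ and $z_{ii}=0$. The bivector
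\[
\Lambda=\sum_{i<j}z_{ij}\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial x_j}
\]
is Poisson, since all double brackets of coordinates vanish. It is the Lie--Poisson structure of the free two-step nilpotent Lie algebra. The functions $H_i=x_i$ have the Hamiltonian vector fields
\[
X_i=\sum_{j=1}^rz_{ij}\frac{\partial}{\partial x_j},\qquad i=1,\ldots,r,
\]
which commute and are linearly independent over $\mathbb{R}$. So $X_t=\sum_it^{i-1}X_i$ defines a Dirac--Lie system with $V^X=\langle X_1,\ldots,X_r\rangle$ and $\mathfrak{B}^X=\langle z_{ij}\mid i<j\rangle$.

Let $(N,L,h)$ be any Dirac--Lie Hamiltonian for $X$, where $L$ is the graph of $\Lambda$. As the $X_t$ span $V^X$ linearly, the span of the $h_t$ contains Hamiltonian functions $f_i$ for the $X_i$. The linear map $f\mapsto\Lambda(df,\cdot)$ sends $f_i$ to $X_i$ and vanishes on $\mathfrak{B}^X$, so the $f_i$ are linearly independent modulo $\mathfrak{B}^X$. Proposition \ref{all} yields
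\[
\dim{\rm Lie}(\{h_t\}_{t\in\mathbb{R}})\geq r+\frac{r(r-1)}2=\frac{r(r+1)}2 .
\]

\section{On the necessity of involutivity}

The study of Lie systems compatible with almost Poisson structures was proposed in the last section of \cite{CGLS14}. In that setting the values of $\Upsilon$ need not be Casimir functions. Nevertheless, the space spanned by the $H_i$ and the $X_iH_j$ retains a useful property. The computation below is the classical one behind Koszul's formula and the vanishing of the first prolongation of $\mathfrak{so}(n)$ (see \cite[Chapter I]{Ko72}).

\begin{proposition}\label{almost}
Let $L$ be an almost-Dirac structure, and let $X_1,\ldots,X_r$ be a basis of a Lie algebra $V$ of vector fields with $X_i+dH_i\in\Gamma(L)$. Then the space $\mathfrak{W}=\langle H_i,\,X_iH_j\mid 1\leq i,j\leq r\rangle$ is invariant under $V$.
\end{proposition}

\begin{proof}
Expanding the commutators, we obtain
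\[
\begin{aligned}
&[X_i,X_j]H_k-[X_j,X_k]H_i+[X_k,X_i]H_j\\
&\qquad=X_i(X_jH_k-X_kH_j)-X_j(X_iH_k+X_kH_i)+X_k(X_jH_i+X_iH_j).
\end{aligned}
\]
By (\ref{iso}), the right-hand side is $2X_iX_jH_k$. The left-hand side belongs to $\mathfrak{W}$, because $V$ is a Lie algebra.
\end{proof}

Consequently, along the solutions of (\ref{dec}), the functions of a basis of $\mathfrak{W}$ satisfy a linear system of at most $r(r+1)/2$ differential equations. When $L$ is involutive, we also obtain a second proof of Theorem \ref{MT}. Indeed, by the Jacobi identity, $\mathfrak{A}$ is spanned by the $H_k$ and the nested brackets
\[
\{H_{i_1},\ldots\{H_{i_m},H_k\}_L\ldots\}_L=X_{i_1}\cdots X_{i_m}H_k\in\mathfrak{W}.
\]

\subsection{Example}

Theorem \ref{MT} itself fails without involutivity. Take $r=3$ in Subsection \ref{sharp}, and let $L'$ be the graph of the bivector
\[
\Lambda'=\Lambda+z_{12}^2\frac{\partial}{\partial z_{12}}\wedge\frac{\partial}{\partial z_{13}} .
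\]
This is an almost-Dirac structure for which every function is admissible. The commuting vector fields $X_1,X_2,X_3$ still have the Hamiltonian functions $x_1,x_2,x_3$.

Let $h_t$ be any family of Hamiltonian functions for $X_t=X_1+tX_2+t^2X_3$. Its span contains Hamiltonian functions $f_i$ for the $X_i$. The computation (\ref{key}) uses only isotropy, so $\{f_i,f_j\}_{L'}=z_{ij}$. Since
\[
\{z_{12}^n,z_{13}\}_{L'}=n\,z_{12}^{n+1},\qquad n=1,2,\ldots,
\]
no finite-dimensional space containing all the $h_t$ is closed under the bracket.

\section{Conclusions and Outlook}

We have derived the existence of Dirac--Lie Hamiltonians directly from the two axioms of a Dirac structure. Involutivity provides every iterated bracket with a Hamiltonian vector field in the Vessiot--Guldberg Lie algebra, and isotropy then confines all brackets to a finite-dimensional space. For the minimal algebra $V^X$, this space is the derived algebra common to all Dirac--Lie Hamiltonians of the system.

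With isotropy alone, the Hamiltonian functions still generate a finite-dimensional representation of the Vessiot--Guldberg Lie algebra. The invariant polynomials in the symmetric algebra of this representation give constants of the motion. It would be interesting to know when they suffice to produce superposition rules for Lie systems on almost or twisted Poisson manifolds.

\end{document}
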